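\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newtheorem*{theorema}{Theorem A}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\title[Equilibrium measures for the H\'enon map: an elementary proof]
{An elementary proof of existence and uniqueness of equilibrium measures for the H\'enon map at the first bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Senti and Takahasi that a strongly dissipative H\'enon map at its first bifurcation has a unique equilibrium measure for the geometric potential $-t\log J^u$. The proof covers every $t$ below a prescribed bound, including $t\leq-1$. Expansion and bounded distortion are obtained by counting real zeros of polynomials in one variable.
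\end{abstract}
\maketitle

\section{Introduction}
When a horseshoe is about to be destroyed by a tangency, its symbolic dynamics is essentially intact, but the uniform estimates behind the classical thermodynamic formalism are lost. The basic example occurs in the H\'enon family
\begin{equation}\label{henon}
f_a\colon(x,y)\mapsto(1-ax^2+\sqrt b\,y,\pm\sqrt b\,x),\quad 0<b\ll1.
\end{equation}
The horseshoe which exists for large $a$ \cite{DN} persists down to the \emph{first bifurcation parameter} $a^*=a^*(b)$, where a tangency appears. For $a>a^*$ the non-wandering set is hyperbolic and conjugate to the full shift on two symbols, and $a^*\to2$ as $b\to0$ (see \cite{BS06,CLR} or \cite[Main Theorem]{AI}). The only information on $a^*$ that we use is:
\begin{itemize}
\item[(H)] $a^*\to2$ as $b\to0$, and $f_a^n$ has $2^n$ fixed points in $\R^2$ for all $a>a^*$ and $n\geq1$.
\end{itemize}

Put $f=f_{a^*}$. Its fixed points are $P$ near $(1/2,0)$ and $Q$ near $(-1,0)$. Its non-wandering set is compact, and carries every element of the space $\mathcal M(f)$ of invariant Borel probability measures. The \emph{unstable direction} $E^u_z$ is the line satisfying $\varlimsup_{n\to\infty}\frac1n\log\|D_zf^{-n}|E^u_z\|<0$. Set
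$$J^u(z)=\|D_zf|E^u_z\|\quad\text{and}\quad\varphi_t=-t\log J^u,\quad t\in\R.$$
We only need $E^u$ almost everywhere for each invariant measure (see Lemma \ref{exponents}). An \emph{equilibrium measure} for $\varphi_t$ is a maximizer of $h(\mu)+\int\varphi_t\,d\mu$ over $\mathcal M(f)$, where $h$ denotes the entropy.

\begin{theorema}
For every $t_0>0$ there is $b_0>0$ such that, for $0<b<b_0$ and either sign in \eqref{henon}, the potential $\varphi_t$ has exactly one equilibrium measure for each $t\in(-\infty,t_0]$.
\end{theorema}

This contains the main theorem of Senti and Takahasi \cite[Theorem A]{ST16}, in which $t$ ranges over a bounded subinterval of $(-1,\infty)$. We do not treat their further results on dimension and statistics. Our argument uses the polynomial form of \eqref{henon}, and does not apply to its smooth perturbations.

The proof in \cite{ST16} starts from the binding argument of Benedicks and Carleson \cite{BC}, as adapted in \cite{ST13}. It builds an inducing scheme on a Cantor set of long stable leaves, lifts measures of large entropy by means of Hausdorff dimension estimates, and applies the theory of countable Markov shifts \cite{PSZ}. Another route is offered by Buzzi, Crovisier and Sarig \cite{BCS}, who use Pesin theory and countable Markov partitions to prove uniqueness among ergodic measures of positive entropy on a transitive set of a smooth surface diffeomorphism. Combined with the coding and the existence theorem of \cite{ST13}, and with Takahasi's proof that there is no freezing transition for $t<0$ \cite{Tak}, that route should also reach $t\leq-1$. So it is the proof, rather than the range of $t$, that we put forward as new. It relies on none of these results. Apart from (H), we use textbook ergodic theory and the theorems of B\'ezout and Rouch\'e.

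Our strategy is to write the dynamics as a second order recurrence, and to prescribe the first and the last term of an orbit segment. A comparison with one special orbit shows that, for boundary values in a fixed interval, \emph{all} solutions of this boundary value problem are real. The problem is governed by a polynomial in one variable, so two elementary inequalities for polynomials with real zeros apply, both forward and backward in time. They yield a coding by two symbols, together with expansion and bounded distortion between occurrences of certain words, which we call markers. No analysis of returns to the critical region is needed. Existence then follows from semicontinuity, and uniqueness from a counting argument.

Several ideas are borrowed. That reality forces expansion at the rate $2^n$ was discovered by Bedford and Smillie, who used potential theory \cite{BS04}. Our special orbit is modeled on the orbit of first tangency \cite{BS06,AI}. Describing orbit segments by mixed boundary data is a familiar device, see e.g.\ \cite{PY}. The two polynomial inequalities are variants of the negativity of the Schwarzian derivative \cite{Sin} and of Bernstein's inequality on polynomial preimages \cite{Tot}. The bounds on partition functions follow Bowen \cite{Bow} (see also \cite{CT}), and the last step towards uniqueness is Landau's argument against coexistence of phases in dimension one (see \cite{SS}). Existence for $t\leq0$ is obtained as in \cite{ST13}, and long passages near $Q$ were used to exclude the Dirac measure $\delta_Q$ in \cite{Tak}.

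Three sections follow. Sect.~2 gives criteria for existence and uniqueness in terms of markers. Sect.~3 constructs the coding and the markers for $f$, and Sect.~4 deduces Theorem A. Two short computations are placed in the appendix.

\section{Equilibrium measures for cocycles admitting markers}
This section does not involve the H\'enon map. We define markers in Sect.~\ref{s:markers}, and treat existence in Sect.~\ref{s:exist} and uniqueness in Sect.~\ref{s:loops} and Sect.~\ref{s:unique}.

\subsection{Markers}\label{s:markers}
Call a factor map between homeomorphisms of compact metric spaces \emph{almost injective} if it is one-to-one over an invariant Borel set which has full measure for every invariant probability measure. Such a map identifies the two spaces of invariant probability measures, together with their topologies and entropies.

Let $S$ be the left shift on $\Sigma=\{-,+\}^\Z$. Fix an almost injective factor map $(X,S)\to(\Sigma,S)$ and a continuous map $A\colon X\to GL(2,\R)$. For a word $x$ of length $|x|$, let $[x]$ be the set of points whose symbols at times $0,\dots,|x|-1$ spell $x$. We say that $x$ \emph{occurs in $z$ at time $i$} if $S^iz\in[x]$, and that $\mu$ \emph{charges} $x$ if $\mu[x]>0$. For $i\leq j$ put
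$$N_{ij}(z)=\|A(S^{j-1}z)\cdots A(S^iz)\|,\qquad N_{ii}=1.$$
Then $N_{il}\leq N_{ij}N_{jl}$. Since $A$ is invertible, changing $i$ or $j$ by one changes $N_{ij}$ by a bounded factor. For an invariant probability measure $\mu$ put
$$\lambda(\mu)=\lim_{n\to\infty}\frac1n\int\log N_{0n}\,d\mu=\inf_{n\geq1}\frac1n\int\log N_{0n}\,d\mu.$$
Let $F_t=h-t\lambda$ and $P(t)=\sup F_t$. In this section an equilibrium measure is a maximizer of $F_t$. Both $h$ and $\lambda$ are upper semicontinuous, and both are the averages of their values at the ergodic components. Hence $P(t)$ is the supremum over ergodic measures, and almost all ergodic components of an equilibrium measure are equilibrium measures.

\begin{definition}
{\rm A word $m$ is a \emph{marker} if there is $C\geq1$ such that the following holds whenever $m$ occurs in $z$ at times $i\leq j\leq l$:
\begin{itemize}
\item[(M1)] (Expansion) $N_{ij}(z)\geq C^{-1}2^{j-i}$;
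\item[(M2)] (Distortion) $N_{ij}(z')\leq CN_{ij}(z)$ if $z'$ and $z$ have the same symbols at times $i,\dots,j+|m|-1$;
\item[(M3)] (Gluing) $N_{ij}(z)N_{jl}(z)\leq CN_{il}(z)$.
\end{itemize}}
\end{definition}

Let $h_m$ be the topological entropy of the subshift in which $m$ is forbidden. Cutting sequences into blocks of length $|m|$ shows that $h_m<\log2$.

\subsection{Existence}\label{s:exist}
For $t\leq0$ the function $F_t$ is upper semicontinuous, so it has a maximizer. For $t>0$ we replace $\lambda$ by a lower semicontinuous function.

\begin{prop}\label{exist}
Let $t>0$, and let $\kappa\leq\log2$ be a lower bound for $\lambda$. If $P(t)>h_m-t\kappa$ for some marker $m$, then an equilibrium measure exists.
\end{prop}
\begin{proof}
Let $i$ and $j$ be the first and the last time in $[0,n)$ at which $m$ occurs in $z$, and put
$$\chi_n(z)=\log\left(2^{i-j}N_{ij}(z)\right)-3\log C.$$
If there is no such time, put $\chi_n(z)=-3\log C$. These functions are continuous. If $m$ occurs at times $i\leq j<k\leq l$, then (M1) and (M3) give $N_{il}\geq C^{-3}2^{k-j}N_{ij}N_{kl}$. Hence $\chi_{n+n'}\geq\chi_n+\chi_{n'}\circ S^n$, and
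$$\chi(\mu)=\lim_{n\to\infty}\frac1n\int\chi_n\,d\mu=\sup_{n\geq1}\frac1n\int\chi_n\,d\mu$$
is affine and lower semicontinuous. So $G=h-t(\chi+\log2)$ is affine and upper semicontinuous, and attains its maximum at an ergodic measure.

Let $\mu$ be ergodic. If it charges $m$, then almost surely $i$ is eventually constant and $j/n\to1$. Thus $\chi(\mu)=\lambda(\mu)-\log2$ and $G(\mu)=F_t(\mu)$. If it does not, then both $G(\mu)$ and $F_t(\mu)$ are at most $h_m-t\kappa<P(t)$. Therefore $\max G=P(t)$, and an ergodic maximizer of $G$ maximizes $F_t$.
\end{proof}

\subsection{Weights of loops}\label{s:loops}
Fix $t\in\R$, and give each word $x$ the weight
$$\psi(x)=e^{-P(t)|x|}\inf_{z\in[x]}N_{0,|x|}(z)^{-t}.$$
Let $m$ be a marker. A \emph{loop of order $n\geq1$} is a word $w$ such that $wm$ begins with $m$ and contains exactly $n+1$ occurrences of $m$. Let $L_n$ be the set of these loops. Concatenation identifies $(L_1)^n$ with $L_n$. Put $\Psi(w)=\psi(wm)$ and $\Psi(E)=\sum_{w\in E}\Psi(w)$. By (M2), $\Psi(w)$ equals $e^{-P(t)|w|}N_{0,|w|}(z)^{-t}$ up to a bounded factor, for every $z\in[wm]$. So by (M3) there is $D\geq1$ such that, for all loops $w$ and $w'$,
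\begin{equation}\label{mult}
D^{-1}\Psi(w)\Psi(w')\leq\Psi(ww')\leq D\Psi(w)\Psi(w').
\end{equation}

Let $\mu$ be ergodic and charge $m$. The first return map to $[m]$ turns the normalized restriction of $\mu$ into an ergodic shift-invariant measure $\hat\mu$ on $L_1^\Z$. We also write $\hat\mu$ for its marginal on $L_n$. By Kac's formula the mean length of a loop of order one is $1/\mu[m]$. Since $\sum_w4^{-|w|}\leq1$, the marginal on $L_1$ has finite entropy. By the theorems of Birkhoff and Kingman,
$$\frac1n\log\Psi(w_1\cdots w_n)\to\gamma(\mu):=-\frac{P(t)+t\lambda(\mu)}{\mu[m]}\qquad\hat\mu\text{-a.e.}$$
The convergence also holds in mean, because $|\log\Psi(w)|=O(|w|)$. Put
$$R_n(\mu)=\sum_{w\in L_n}\hat\mu(w)\log\frac{\Psi(w)}{\hat\mu(w)}.$$
Abramov's formula $h(\hat\mu)=h(\mu)/\mu[m]$ now gives
\begin{equation}\label{abramov}
\lim_{n\to\infty}\frac{R_n(\mu)}n=h(\hat\mu)+\gamma(\mu)=\frac{F_t(\mu)-P(t)}{\mu[m]}\leq0.
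\end{equation}

\begin{lemma}\label{partition}
For every $n\geq1$ the following holds:
\begin{itemize}
\item[(a)] $\Psi(L_n)\leq D$;
\item[(b)] if $\mu$ is an ergodic equilibrium measure charging $m$, and $E\subset L_n$ satisfies $\hat\mu(E)\geq1/2$, then $\Psi(E)\geq1/(4D^3)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $E\subset L_n$ be finite and nonempty. Concatenate independent elements of $E$, chosen with probabilities $p_w=\Psi(w)/\Psi(E)$, and average the resulting measure on $L_1^\Z$ over $n$ shifts. The average is ergodic and its loops have bounded length, so it is $\hat\mu$ for an ergodic $\mu$. We have $nh(\hat\mu)=-\sum p_w\log p_w$. By \eqref{mult} and the law of large numbers, $n\gamma(\mu)\geq\sum p_w\log\Psi(w)-\log D$. Adding these and using \eqref{abramov} gives $\Psi(E)\leq D$, and (a) follows.

For (b), the sequence $R_n(\mu)+\log D$ is subadditive by \eqref{mult}, and the limit in \eqref{abramov} is zero. Hence $R_n(\mu)\geq-\log D$. Jensen's inequality on $E$ and on $L_n\setminus E$, together with (a), gives
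\begin{align*}
-\log D\leq R_n(\mu)&\leq\log2+\hat\mu(E)\log\Psi(E)+(1-\hat\mu(E))\log D\\
&\leq\log(2D)+\tfrac12\log(\Psi(E)/D).\qedhere
\end{align*}
\end{proof}

\subsection{Uniqueness}\label{s:unique}
\begin{prop}\label{unique}
For every $t\in\R$ the following holds:
\begin{itemize}
\item[(a)] if $m$ is a marker, then the sum of $\psi(x)$ over all words $x$ not containing $m$ is finite;
\item[(b)] among the ergodic measures which charge some marker, at most one is an equilibrium measure.
\end{itemize}
\end{prop}
\begin{proof}
If $x$ does not contain $m$, then $mx$ is a loop of order less than $2|m|$. Adding $2|m|$ matrices to a product changes its norm by a bounded factor, so $\psi(x)$ is at most a constant times $\psi(mxm)=\Psi(mx)$. Thus (a) follows from Lemma \ref{partition}(a).

Let $\mu$ be an ergodic equilibrium measure charging a marker $m'$. We claim that it charges every marker $m$. Consider the words $wm'$ charged by $\mu$, where $w$ is a loop of order $n$ for $m'$. By Lemma \ref{partition}(b) their total weight is bounded below independently of $n$. Different $n$ give different words. By (a) one of these words contains $m$, which proves the claim.

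Suppose now that $\mu\neq\nu$ are ergodic equilibrium measures charging the same marker $m$. Then $\hat\mu$ and $\hat\nu$ are distinct and ergodic. Given an integer $M\geq2$, the ergodic theorem provides $n$ and a partition $L_n=E\sqcup E'$ such that $\hat\mu(E)$ and $\hat\nu(E')$ are at least $1-1/(2M)$. For $0<j<M$, invariance gives $\hat\mu(E^j)\geq1/2$ and $\hat\nu((E')^{M-j})\geq1/2$. The sets $E^j(E')^{M-j}\subset L_{Mn}$ are pairwise disjoint. By \eqref{mult} and Lemma \ref{partition},
$$D\geq\Psi(L_{Mn})\geq(M-1)D^{-1}(4D^3)^{-2}.$$
This is false for large $M$.
\end{proof}

\section{Construction of markers}
The result of this section is Proposition \ref{main}, stated in Sect.~\ref{s:statement}. We find the special orbit in Sect.~\ref{s:orbit}, solve the boundary value problem in Sect.~\ref{s:bvp}, estimate its solutions in Sect.~\ref{s:poly}, and conclude in Sect.~\ref{s:proofs}. The sign in \eqref{henon} is fixed, and $b$ is assumed small.

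\subsection{The coding}\label{s:statement}
Let $\beta=\det Df_a=\mp b$, and let $\sigma$ be the sign of $\beta$. The substitution $v_k=-ax_k$ identifies the orbits $(x_k,y_k)_{k\in\Z}$ of $f_a$ with the real solutions $v=(v_k)_{k\in\Z}$ of
\begin{equation}\label{rec}
v_{k+1}+\beta v_{k-1}=v_k^2-a.
\end{equation}
Two consecutive terms determine a solution. Unless stated otherwise, solutions are real and $a=a^*$.

For a bounded solution, real or complex, $M=\sup|v_k|$ satisfies $M^2\leq a+(1+|\beta|)M$. So $M\leq3$ when $(a,\beta)$ is near $(2,0)$. The same inequality at an interior maximum shows that
\begin{equation}\label{max}
|v_i|,|v_j|\leq3\quad\Longrightarrow\quad|v_k|\leq3\ \text{ for }i\leq k\leq j.
\end{equation}
Let $K$ be the compact space of bounded solutions, with the product topology. Its shift-invariant probability measures are the elements of $\mathcal M(f)$.

For $(a,\beta)=(2,0)$, \eqref{rec} describes orbits of the Chebyshev map $g(x)=x^2-2$. All points of $\mathbb C\setminus[-2,2]$ escape under $g$, and $g(2\cos\theta)=2\cos2\theta$. Hence for each $s\in\Sigma$ there is exactly one bounded real orbit $(\pi_k(s))_{k\in\Z}$ of $g$ with $s_k\pi_k(s)\geq0$ for all $k$. The function $\pi_k$ is continuous, depends only on $s_k,s_{k+1},\dots$, and satisfies $\pi_k=s_k\sqrt{2+\pi_{k+1}}$.

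Define $\bar s\in\Sigma$ by
$$\bar s_k=\sigma\ \ (k\leq-2),\qquad(\bar s_{-1},\bar s_0,\bar s_1)=(-\sigma,+,-),\qquad\bar s_k=+\ \ (k\geq2),$$
and put $\bar u_k=\pi_k(\bar s)$. Then $\bar u_0=0$, $\bar u_1=-2$ and $\bar u_k=2$ for $k\geq2$. Set
$$U=(-1.3,\,0.7)\ \text{ if }\sigma=+,\qquad U=(-1/3,\,1.3)\ \text{ if }\sigma=-.$$
Let $\rho=1/100$, and let $J'\subset J$ be the closed neighborhoods of $U$ of radii $\rho$ and $2\rho$. Call $k$ a \emph{good time} for $s$ if $\pi_k(s)\in U$. Call $m$ a \emph{good word} if there is $r\geq12$ such that $0$ and $r$ are good times for every $s\in[m]$. These notions do not depend on $b$. The next lemma concerns $g$ only, and is checked in Appendix A1.

\begin{lemma}\label{cheb}
The following holds:
\begin{itemize}
\item[(a)] if $k\neq0$, then $|\bar u_k|\geq0.39$ and ${\rm dist}(\bar u_k,U)>5\rho$;
\item[(b)] an ergodic measure on $\Sigma$ which is not carried by a constant sequence charges a good word, and almost surely the good times are unbounded above and below.
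\end{itemize}
\end{lemma}

\begin{prop}\label{main}
For all small $b$ there is $c=c(b)\in\R$ such that the compact shift-invariant set
$$X=\{(s,v)\in\Sigma\times K\colon s_k(v_k-c)\geq0\text{ for all }k\}$$
has the following properties:
\begin{itemize}
\item[(P1)] {\rm (Approximation)} $\sup_{(s,v)\in X}|v_0-\pi_0(s)|\to0$ as $b\to0$;
\item[(P2)] {\rm (Coding)} the projections $X\to\Sigma$ and $X\to K$ are almost injective factor maps, and the constant sequences $-$ and $+$ correspond to $P$ and $Q$;
\item[(P3)] {\rm (Markers)} every good word is a marker for $A=Df$.
\end{itemize}
\end{prop}

\subsection{A separating orbit}\label{s:orbit}
The count of periodic points in (H) is used only in the next lemma.

\begin{lemma}\label{orbit}
For every $\delta>0$ and all sufficiently small $b$ there is a real solution $u$ with $|u_k-\bar u_k|\leq\delta$ for all $k$.
\end{lemma}
\begin{proof}
Assume $\delta<0.3$. Let $s^n$ be the periodic extension of $\bar s_{-n}\cdots\bar s_n$. Regard \eqref{rec}, with indices modulo $2n+1$, as a system of quadratic equations in $\mathbb C^{2n+1}$. Let $B_n$ be the polydisc $\max_k|v_k-\pi_k(s^n)|<\delta$.

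We claim that there is a disc $V\subset\R^2$ about $(2,0)$ such that, for all large $n$ and all $(a,\beta)\in V$, no solution lies on $\partial B_n$. Otherwise, shifting and passing to a limit, we get a limit $s$ of shifts of the $s^n$ with $n\to\infty$, and a complex orbit $v$ of $g$ such that $|v_k-\pi_k(s)|\leq\delta$ for all $k$, with equality for $k=0$. Being bounded, $v$ is real. The sequence $s$ is constant, or a shift of $\bar s$, or a shift of $\cdots++--\cdots$. In each case every $\pi_k(s)$ is zero or has modulus at least $0.39$. So $v_k$ and $\pi_k(s)$ never have opposite signs. The two orbits thus admit a common itinerary and coincide, a contradiction.

By Rouch\'e's theorem in several variables, the number of solutions in $B_n$, counted with multiplicity, is constant on $V$. It is positive, since the center of $B_n$ is a solution for $(2,0)$. For small $b$ we have $(a^*,\beta)\in{\rm int}\,V$. Take $a$ slightly larger than $a^*$. The set of all complex solutions is bounded, hence finite, and by B\'ezout's theorem it has at most $2^{2n+1}$ elements. By (H) they are all real. So $B_n$ contains a real solution. Let $a\downarrow a^*$ and $n\to\infty$, and take a limit point.
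\end{proof}

Choose $u$ for each small $b$ so that $\sup_k|u_k-\bar u_k|$ is at most $\rho$ and tends to $0$ with $b$. Put $c=u_0$. Then $c\in J$, and for $k\neq0$ the number $u_k$ has sign $\bar s_k$ and lies outside $J$.

\begin{lemma}\label{separate}
Let $v\neq u$ be a solution with $v_0=c$. Then $v$ is unbounded. If moreover $v_k\in J$ for some $k<0$, then $v_1\leq-1.9$ and $v_k\geq1.9$ for all $k\geq2$.
\end{lemma}
\begin{proof}
Put $d_k=\bar s_k(v_k-u_k)$, so that $d_0=0$. Subtracting the equations for $v$ and $u$ gives $d_1=-bd_{-1}$ and
$$\bar s_{k+1}d_{k+1}+\beta\bar s_{k-1}d_{k-1}=(2|u_k|+d_k)d_k\qquad(k\neq0).$$
We have $\bar s_{k+1}=+$ for $k\geq1$ and $\beta\bar s_{k-1}=b$ for $k\leq-1$. So, whenever $d_k\geq0$,
$$d_{k+1}\geq3d_k-b|d_{k-1}|\quad(k\geq1),\qquad bd_{k-1}\geq\tfrac34d_k-|d_{k+1}|\quad(k\leq-1).$$
Since $v\neq u$, one of $d_1$ and $d_{-1}$ is positive. If $d_1>0$, induction gives $d_{k+1}\geq2d_k$ for all $k\geq1$, and both conclusions hold. If $d_{-1}>0$, induction with $b\leq1/8$ gives $d_{k-1}\geq2d_k$ for all $k\leq-1$. Then $v$ is unbounded. Also, for each $k<0$ the point $u_k$ lies between $0$ and $v_k$, so $v_k\notin J$.
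\end{proof}

\subsection{The boundary value problem}\label{s:bvp}
\begin{lemma}\label{bvp}
Let $i<j$ and $\xi,\eta\in J$. For each choice of signs $s_{i+1},\dots,s_{j-1}$ there is exactly one solution with
$$v_i=\xi,\qquad v_j=\eta,\qquad s_k(v_k-c)>0\ \text{ for }i<k<j.$$
There are no other solutions with $v_i=\xi$ and $v_j=\eta$.
\end{lemma}
\begin{proof}
Assume $i=0$. If $v_0=\xi$ and $v_1=x$, then $v_k=p_k(x)$ for $k\geq1$, where $p_k$ is a monic polynomial of degree $2^{k-1}$. We show by induction on $j$ that for each choice of $s_1,\dots,s_{j-1}$ there is an open interval $I$ such that:
\begin{itemize}
\item $s_k(p_k-c)>0$ on $I$ for $0<k<j$;
\item $p_j\leq-1.9$ at one end of $I$, and $p_j\geq1.9$ at the other;
\item $p_k\geq1.9$ at both ends for all $k>j$.
\end{itemize}
Values at infinite ends are understood as limits. For $j=1$ take $I=\R$.

Given these $2^{j-1}$ disjoint intervals, $p_j-\eta$ has a zero in each of them. Its degree is $2^{j-1}$, so it has exactly one in each and no others. This proves the lemma for $j$. Now take $\eta=c$, and let $x$ be the zero in $I$. Lemma \ref{separate}, applied to the corresponding solution shifted by $j$, gives $p_{j+1}(x)\leq-1.9$ and $p_k(x)\geq1.9$ for $k>j+1$. So the two components of $I\setminus\{x\}$ serve for $j+1$.
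\end{proof}

\subsection{Polynomials with real zeros}\label{s:poly}
Put $C_0=24/\rho$. The number $12$ in the definition of good words was chosen so that $C_0^2\,4^{-12}\leq1/2$.

\begin{lemma}\label{poly}
Let $p$ be a real polynomial of degree $d\geq1$ such that $p-\eta$ has $d$ distinct real zeros for every $\eta\in J$. Let $\phi\colon J\to\R$ be an inverse branch of $p$. Then:
\begin{itemize}
\item[(a)] $|p'(\phi(\eta'))|\leq C_0|p'(\phi(\eta))|$ for all $\eta,\eta'\in J'$;
\item[(b)] if $n\geq1$ is an integer, and $q$ is a real polynomial with $\deg q\leq d/n$ and $|q|\leq3$ on $p^{-1}J$, then $|(q\circ\phi)'|\leq C_0/n$ on $J'$.
\end{itemize}
\end{lemma}
\begin{proof}
The set $p^{-1}J$ consists of $d$ disjoint intervals, each mapped diffeomorphically onto $J$. Replacing $x$ by $-x$ if necessary, assume that $\phi$ is increasing. By Rolle's theorem the zeros $\zeta_1,\dots,\zeta_{d-1}$ of $p'$ are real, and they lie outside $\phi(J)$. Hence
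$$(p'\circ\phi)'=\frac{p''}{p'}\circ\phi=\sum_i\frac1{\phi-\zeta_i}$$
is non-increasing. So $p'\circ\phi$ is positive and concave on $J$, and on $J'$ it is at least $\rho/|J|$ times its maximum. This gives (a).

For (b), let $\eta\in J'$ and $x_0=\phi(\eta)$. Take an odd integer $\ell\in[n/2,n]$. The Chebyshev polynomial $T_\ell(\cos\theta)=\cos\ell\theta$ satisfies $T_\ell(0)=0$ and $|T_\ell'(0)|=\ell$. The polynomial
$$H=\frac\rho2\,T_\ell\left(\frac{q-q(x_0)}6\right)$$
has degree at most $d$, vanishes at $x_0$, and satisfies $|H|\leq\rho/2$ on $p^{-1}J$. Thus $p-\eta\pm H$ has the same sign as $p-\eta$ at the endpoints of the $d$ intervals. It therefore has exactly one zero in each of them, and this zero is simple. In $\phi(J)$ the zero is $x_0$, so $p'(x_0)\pm H'(x_0)>0$. This says that $\rho\ell|q'(x_0)|/12<p'(x_0)$, and (b) follows.
\end{proof}

The action of $Df$ along a solution $v$ is described by the linear recurrence
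\begin{equation}\label{lin}
e_{k+1}+\beta e_{k-1}=2v_ke_k.
\end{equation}
Let $k\mapsto\Delta_{ik}=\Delta_{ik}(v)$, $k\in\Z$, be its solution with $\Delta_{ii}=0$ and $\Delta_{i,i+1}=1$. The Wronskian $\Delta_{ik}\Delta_{j,k+1}-\Delta_{i,k+1}\Delta_{jk}$ is multiplied by $\beta$ when $k$ increases by one. Comparing $k=i$ with $k=j$ gives
\begin{equation}\label{wronski}
\Delta_{ij}=-\beta^{j-i}\Delta_{ji}.
\end{equation}

\begin{lemma}\label{estimates}
Let $i<j$ and $i\leq k\leq j$, and let $v$ be a solution with $v_i,v_j\in J'$. Then:
\begin{itemize}
\item[(a)] $|\Delta_{ik}|\leq C_02^{k-j}|\Delta_{ij}|$ and $|\Delta_{jk}|\leq C_02^{i-k}|\Delta_{ji}|$;
\item[(b)] if $v'$ is a solution with $v_i',v_j'\in J'$ which lies on the same side of $c$ as $v$ at times $i+1,\dots,j-1$, then
$$|\Delta_{ij}(v')|\leq C_0^2|\Delta_{ij}(v)|\quad\text{and}\quad|v_k-v_k'|\leq3C_0(2^{k-j}+2^{i-k}).$$
\end{itemize}
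\end{lemma}
\begin{proof}
With $v_i$ fixed, $v_k$ for $k>i$ is a polynomial $p_k$ in $v_{i+1}$, of degree $2^{k-i-1}$ and with derivative $\Delta_{ik}$. With $v_j$ fixed, $v_k$ for $k<j$ is a polynomial $\tilde p_k$ in $v_{j-1}$, of degree $2^{j-k-1}$ and with derivative $-\beta\Delta_{jk}$. Lemma \ref{bvp} provides $2^{j-i-1}$ real solutions for all boundary values in $J$, so both $p_j$ and $\tilde p_i$ satisfy the hypothesis of Lemma \ref{poly}. By \eqref{max}, Lemma \ref{poly}(b) applies to $(p,q)=(p_j,p_k)$ with $n=2^{j-k}$, and to $(\tilde p_i,\tilde p_k)$ with $n=2^{k-i}$. This gives (a).

By Lemma \ref{bvp}, the signs of the intermediate terms $v_k-c$ are constant along an inverse branch and determine the branch. So we can pass from $v$ to $v'$ by moving $v_j$ to $v_j'$ along an inverse branch of $p_j$, and then $v_i$ to $v_i'$ along an inverse branch of $\tilde p_i$. In each move $|\Delta_{ij}|$ changes by a factor of at most $C_0$, by Lemma \ref{poly}(a) and \eqref{wronski}. The change of $v_k$ is bounded by Lemma \ref{poly}(b), since $|J'|<3$.
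\end{proof}

\subsection{Proof of Proposition \ref{main}}\label{s:proofs}\mbox{}
\smallskip

\noindent{\it Proof of (P1).}
As $b\to0$ we have $a^*\to2$ and $c\to0$. So in any limit $(s,v)$ of points of $X$, the sequence $v$ is a bounded orbit of $g$ with $s_kv_k\geq0$. Hence $v_0=\pi_0(s)$, and (P1) follows by compactness. \qed
\medskip

From now on $b$ is so small that $|v_k-\pi_k(s)|\leq\rho$ on $X$. In particular $v_k\in J'$ at good times.
\medskip

\noindent{\it Proof of (P2).}
The projection to $K$ is onto. By Lemma \ref{separate} it is one-to-one except over the shifts of $u$. These form one non-periodic orbit, which is null for every invariant probability measure.

The projection to $\Sigma$ is onto: apply Lemma \ref{bvp} with $v_{-n}=v_n=0$, and take a limit using \eqref{max}. Let $(s,v),(s,v')\in X$. If the good times of $s$ are unbounded above and below, then $v=v'$ by Lemma \ref{estimates}(b). If $s$ is constant, then $v$ and $v'$ both stay within $\rho$ of $-1$, or both within $\rho$ of $2$. Subtracting their equations gives $1.9\sup|v_k-v_k'|\leq(1+b)\sup|v_k-v_k'|$. So the fiber is a single shift-invariant point, namely $P$ or $Q$. By Lemma \ref{cheb}(b) these cases have full measure for every invariant probability measure. \qed
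\medskip

\noindent{\it Proof of (P3).}
Constants may now depend on $b$ and on the good word $m$. Let $i<j$ be good times. Lemma \ref{estimates}(a) with $k=i+1$ gives
\begin{equation}\label{expansion}
|\Delta_{ij}|\geq2^{j-i-1}/C_0.
\end{equation}
Up to a bounded factor, $N_{ij}$ is the norm of the map $(e_i,e_{i+1})\mapsto(e_{j-1},e_j)$ defined by \eqref{lin}. This norm is at least $|\Delta_{ij}|$. Conversely, every solution of \eqref{lin} can be written as
$$e_k=e_ie_k'+(e_{i+1}-e_ie_{i+1}')\Delta_{ik},\quad\text{where }e_k'=\Delta_{jk}/\Delta_{ji},$$
and Lemma \ref{estimates}(a) gives $|e_k'|\leq C_0$ and $|\Delta_{ik}|\leq C_0|\Delta_{ij}|$ for $i\leq k\leq j$. Hence $N_{ij}$ equals $|\Delta_{ij}|$ up to a bounded factor. Now (M1) follows from \eqref{expansion}, and (M2) from Lemma \ref{estimates}(b).

For (M3), let $m$ occur at times $i\leq j\leq l$. Put $k=j+r$, with $r$ as in the definition of a good word. If $i=j$ or $l\leq k$, then one of the two products has bounded length and (M3) is clear. Otherwise $i<j<k<l$ are good times, and
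$$\Delta_{ik}=\Delta_{ij}\frac{\Delta_{lk}}{\Delta_{lj}}+\Delta_{il}\frac{\Delta_{jk}}{\Delta_{jl}}.$$
Indeed, as functions of $k$ both sides solve \eqref{lin} and agree at $j$ and $l$, and $\Delta_{jl}\neq0$. Lemma \ref{estimates}(a) on $[i,k]$ and on $[j,l]$ gives
$$|\Delta_{ij}|\leq C_02^{-r}|\Delta_{ik}|\quad\text{and}\quad|\Delta_{lk}|\leq C_02^{-r}|\Delta_{lj}|.$$
So the first term on the right of the identity has modulus at most $|\Delta_{ik}|/2$. Therefore
$$|\Delta_{ij}||\Delta_{jl}|\leq|\Delta_{ik}||\Delta_{jl}|\leq2|\Delta_{jk}||\Delta_{il}|.$$
Since $|\Delta_{jk}|$ is bounded in terms of $r$, (M3) follows. \qed

\section{Proof of the theorem}
By (P2) we may identify $\mathcal M(f)$ with the invariant probability measures on $X$ and on $\Sigma$, and apply Sect.~2 to $A=Df$. By Lemma \ref{cheb}(b) and (P3), every ergodic measure other than $\delta_P$ and $\delta_Q$ charges a marker. It remains to check the hypothesis of Proposition \ref{exist} and to exclude these two measures.

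\subsection{Lyapunov exponents}
Let $\mu_0$ be the $(1/2,1/2)$-Bernoulli measure.

\begin{lemma}\label{exponents}
For every $\varepsilon\in(0,1/2)$ and all sufficiently small $b$ the following holds:
\begin{itemize}
\item[(a)] $\int\log J^ud\mu=\lambda(\mu)\geq\log2-\varepsilon$ for every $\mu\in\mathcal M(f)$;
\item[(b)] $\lambda(\delta_P)<\lambda(\delta_Q)$;
\item[(c)] $\lambda(\mu_0)\leq\log2+\varepsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
As $b\to0$ we have $\lambda(\delta_P)\to\log2$ and $\lambda(\delta_Q)\to\log4$, which gives (b). Every other ergodic measure satisfies $\lambda(\mu)\geq\log2$ by (M1). So each ergodic $\mu$ has Lyapunov exponents $\lambda(\mu)>0$ and $\log b-\lambda(\mu)<0$. By Oseledets' theorem $E^u$ exists $\mu$-a.e.\ and is the direction of the exponent $\lambda(\mu)$. Since $\log J^u$ is bounded, Birkhoff's theorem and ergodic decomposition give (a).

From \eqref{henon} we get $\|Df\|\leq2|v_0|+\sqrt b$. Under $\mu_0$, the function $\pi_0$ is distributed as $2\cos\theta$ with $\theta$ uniform in $[0,\pi]$. By (P1) and monotone convergence,
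$$\varlimsup_{b\to0}\lambda(\mu_0)\leq\frac1\pi\int_0^\pi\log|4\cos\theta|\,d\theta=\log2,$$
which gives (c).
\end{proof}

The next lemma is the usual estimate near a saddle, and is proved in Appendix A2.

\begin{lemma}\label{saddle}
There is $C>0$ such that $N_{0n}\geq C^{-1}e^{n\lambda(\delta_Q)}$ on $[+^n]$ for all $n\geq2$.
\end{lemma}

\subsection{Existence and uniqueness of equilibrium measures for $\varphi_t$}\mbox{}
\smallskip

\noindent{\it Proof of Theorem A.}
Fix a good word $m$. It does not depend on $b$, and it contains the symbol $-$ because $2\notin U$. Choose $\varepsilon\in(0,1/2)$ with $2t_0\varepsilon<\log2-h_m$. Let $b$ be so small that Proposition \ref{main} and Lemma \ref{exponents} hold, and put $\kappa=\log2-\varepsilon$. By Lemma \ref{exponents}(a), the equilibrium measures for $\varphi_t$ are the maximizers of $F_t$. For $0\leq t\leq t_0$ we have
\begin{equation}\label{gap}
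P(t)\geq F_t(\mu_0)\geq\log2-t(\log2+\varepsilon)>h_m-t\kappa.
\end{equation}
So an equilibrium measure exists for every $t\leq t_0$, by Proposition \ref{exist} if $t>0$ and by upper semicontinuity if $t\leq0$.

We show that neither $\delta_P$ nor $\delta_Q$ is an equilibrium measure.
\medskip

\noindent{\bf Case I:} $0\leq t\leq t_0$. At both measures $F_t\leq-t\kappa$, which is less than $P(t)$ by \eqref{gap}.
\medskip

\noindent{\bf Case II:} $t<0$. Lemma \ref{exponents}(b) gives $F_t(\delta_P)<F_t(\delta_Q)$. If $\delta_Q$ were an equilibrium measure, then $P(t)=-t\lambda(\delta_Q)$, and Lemma \ref{saddle} would give $\psi(+^n)\geq C^{t}$ for all $n\geq2$. The words $+^n$ do not contain $m$, so this contradicts Proposition \ref{unique}(a).
\medskip

Thus every ergodic equilibrium measure charges a marker. By Proposition \ref{unique}(b) there is only one, and by ergodic decomposition it is the only equilibrium measure. \qed

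\section*{Appendix: two computations}

\subsection*{A1. Proof of Lemma \ref{cheb}}
Statement (a) is clear for $k>0$. We have $\bar u_{-1}=-\sigma\sqrt2$ and $\bar u_{k-1}=\sigma\sqrt{2+\bar u_k}$ for $k\leq-1$. If $\sigma=+$, then $\bar u_{-2}=0.765\ldots$, and the earlier terms are larger. If $\sigma=-$, then $\bar u_{-2}=-1.847\ldots$ and $\bar u_{-3}=-0.390\ldots$, and $x\mapsto-\sqrt{2+x}$ maps $[\bar u_{-2},\bar u_{-3}]$ into itself. This proves (a).

For (b), suppose that $s$ has no good time and that $s_k=+$. Put $x=\pi_k(s)$. If $\sigma=-$, then $x\geq1.3$, so $g(x)\geq-0.31$ and hence $g(x)\geq1.3$. If $\sigma=+$, then $x\geq0.7$, so $g(x)\geq-1.51$. Since $g[-1.51,-1.3]\subset U$, it follows that $g(x)\geq0.7$. In both cases $s_{k+1}=+$.

So an invariant measure for which good times have probability zero does not charge the word $+-$. By invariance it does not charge $-+$ either, and it is carried by the constant sequences. For any other ergodic measure, good times are almost surely unbounded above and below. Then for some $r\geq12$ the set $\{s\colon\pi_0(s),\pi_r(s)\in U\}$ has positive measure. This set is open and depends only on $s_0,s_1,\dots$, so it is a countable union of cylinders of good words. \qed

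\subsection*{A2. Proof of Lemma \ref{saddle}}
Let $q$ be the constant solution near $2$, and let $\Lambda=e^{\lambda(\delta_Q)}$. Then $\Lambda$ is near $4$ and $\Lambda=2q-\beta/\Lambda$. Take $(s,v)\in[+^n]$ and put $d_k=|v_k-q|$. Below, $k$ ranges over $0,\dots,n-2$.

We have $\pi_k(s)\geq\sqrt2$, and so $v_k\geq1.4$. By \eqref{rec}, $3d_k\leq d_{k+1}+d_{k-1}$. Summing gives $\sum d_k\leq d_{-1}+d_{n-1}\leq12$. Take a solution of \eqref{lin} with $e_0/e_{-1}=\Lambda$. The ratios $r_k=e_{k+1}/e_k$ satisfy $r_{-1}=\Lambda$ and $r_k=2v_k-\beta/r_{k-1}$. Hence $r_k\geq2$ and
$$|r_k-\Lambda|\leq2d_k+\tfrac12|r_{k-1}-\Lambda|.$$
Thus $\sum|r_k-\Lambda|\leq48$, and $e_{n-1}/e_0=\prod r_k\geq\exp(-24)\Lambda^{n-1}$. The lemma follows. \qed

\end{document}
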